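# Provably Sufficient Sets of Stabilising Transformations for the Detection of Periodic Orbits

Claude

*Autonomous unpublished manuscript*

## Abstract

The method of Schmelcher and Diakonos [Phys. Rev. Lett., 78 (1997), pp. 4733–4736] finds unstable periodic orbits of an $n$-dimensional map by stabilising them with one of $2^nn!$ signed permutation matrices. Crofts [arXiv:0706.1940] cut this number to $2^k$ for each seed with $k$ unstable directions. Neither set was known to stabilise all the orbits sought. We prove that the Schmelcher–Diakonos conjecture holds for $n\le4$ and fails for every $n\ge6$, and that any orthogonal replacement needs at least $2^{1+n(n-1)/4}$ matrices. We then construct $n^22^n$ non-orthogonal matrices which stabilise every non-degenerate periodic orbit of every map. If all but $k$ directions are strongly contracting, $3nk\,2^{\min(n,2k)}$ matrices suffice, with no seed and no further knowledge of the system. If a seed supplies an approximate unstable subspace, $k^22^k$ suffice. In all three cases the exponential factor is optimal.

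# 1 Introduction

> What makes these periodic solutions so precious to us is that they are, so to speak, the only breach through which we may try to enter a place hitherto thought impregnable.
> *H. Poincaré*

We set up the problem in §1.1, outline the paper in §1.2 and list its results in §1.3.

## 1.1 Periodic orbits

Many invariants of a chaotic system can be computed from its unstable periodic orbits (UPOs). Such computations need complete lists of orbits, so a detection method should not be blind to any of them.

Let $f$ be a $C^1$ map of $\mathbb R^n$ and put $g(x)=f^p(x)-x$. For a non-singular matrix $C$, the fixed points of $f^p$ are the equilibria of the flow

$$\Sigma:\quad \frac{dx}{d\tau}=Cg(x).$$

At such a point $x^*$, write $M=Df^p(x^*)$ and $G=M-I$. The orbit is *non-degenerate* if $G$ is non-singular. We say that $C$ *stabilises* $G$ if every eigenvalue of $CG$ has negative real part. Then $x^*$ attracts nearby trajectories of $\Sigma$.

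Since $G$ is not known in advance, one tries each matrix in a finite set $\mathcal C$. The set *stabilises* a class of matrices if each $G$ in the class is stabilised by some $C\in\mathcal C$. It is *universal* if it stabilises all non-singular real $n\times n$ matrices. The number of integrations per starting point is $|\mathcal C|$, and we ask how small this can be.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm. Singular values are written $\sigma_1\ge\dots\ge\sigma_n$, with $\sigma_{n+1}=0$.

## 1.2 Overview

Chapter 2 reviews the sets in use. Chapter 3 finds the limits of orthogonal transformations. Chapter 4 constructs a small universal set, and Chapter 5 adapts it to systems with few unstable directions and proves the lower bounds. Chapter 6 discusses what remains open. Standard facts, labelled (A1)–(A6), are stated in the Appendix.

## 1.3 Results

**1) Orthogonal transformations.**

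- The signed permutation matrices are universal for $n\le4$ and are not universal for any $n\ge6$ (Theorems 3.1 and 3.2).
- A universal set of orthogonal matrices has at least $2^{1+n(n-1)/4}$ members (Theorem 3.3).

**2) Sets of nearly minimal size.** Theorems 4.3, 5.2, 5.4 and 5.5 give the following numbers of transformations.

| Class to be stabilised | Sufficient | Necessary |
|---|---|---|
| All non-singular $G$ | $n^22^n$ | $2^n$ |
| $\sigma_{k+1}(M)$ small, no seed | $3nk\,2^{\min(n,2k)}$ | $2^{\min(n,2k)}$ |
| Unstable subspace approximately known | $k^22^k$ | $2^k$ |

# 2 Conventional sets of transformations

> If I have seen further it is by standing on the shoulders of giants.
> *I. Newton*

Three kinds of set appear in the literature, and we describe each in turn.

## 2.1 Signed permutations

Let $\mathcal C_{\rm SD}$ be the group of the $2^nn!$ signed permutation matrices. Schmelcher and Diakonos (SD) [17] proposed the following, which we state in the form given in [4].

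**Conjecture 2.1.** *The set $\mathcal C_{\rm SD}$ is universal for every $n$.*

This is known for $n\le2$ [4, 16]. The general case is recorded as open in [4, 6].

## 2.2 Transformations built from seeds

Crofts and Davidchack [4, 5] take a known orbit with $k$ real unstable eigenvalues, change their signs in all possible ways, and obtain $2^k$ orthogonal matrices by polar decomposition. These are expected to stabilise orbits whose eigenvectors resemble those of the seed, but they need not stabilise all orbits. In the double rotor example of [4], the four matrices from one seed stabilise 2034 of the 2190 points of period four.

A second scheme [4, 6] applies the $2^kk!$ SD matrices inside an approximate unstable subspace. Even when that subspace is exact, its sufficiency rests on Conjecture 2.1 in dimension $k$.

## 2.3 Unmixing sets

In adaptive control, universal sets are called *spectrum-unmixing sets* [3, 11]. Mårtensson showed that finite ones exist in every dimension [13]. The polar decomposition together with a net in the orthogonal group gives a set of size $2^{O(n^2)}$. Sets of size 6 for $n=2$ and 32 for $n=3$ are known [11, 19], and in those dimensions they are smaller than ours.

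## 2.4 Summary

In general dimension, the small sets in use carry no guarantee. We know of no earlier proved bound better than $2^{O(n^2)}$.

# 3 Orthogonal transformations

> The great tragedy of Science: the slaying of a beautiful hypothesis by an ugly fact.
> *T. H. Huxley*

We prove Conjecture 2.1 in low dimensions and then show that it fails in higher ones. Call a matrix *positive stable* if all its eigenvalues have positive real part. If $A$ is orthogonal, the eigenvalues of $\frac12(A+A^{\mathsf T})$ are the real parts of those of $A$. So $A$ is positive stable exactly when $x^{\mathsf T}Ax>0$ for all $x\neq0$.

## 3.1 Stabilising transformations in up to four dimensions

The reduction to orthogonal $G$ below is the Lyapunov argument of [4]. Making a Cayley transform small by a choice of signs was studied, for diagonal sign matrices, by O'Dorney [15].

**Theorem 3.1.** *The set $\mathcal C_{\rm SD}$ is universal for $n\le4$.*

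*Proof.* Write $G=QS$ with $Q$ orthogonal and $S$ symmetric positive definite. Choose $C\in\mathcal C_{\rm SD}$ to maximise $\det(I+CQ)$, and put $A=CQ$. The mean of this determinant over the diagonal sign matrices is 1, so the maximum is positive. Hence $A=(I-K)(I+K)^{-1}$ with $K$ skew-symmetric.

Let $T=(I+K')^{-1}(I-K')$ with $K'$ skew-symmetric. Then

$$I+TA=2(I+K')^{-1}(I+K'K)(I+K)^{-1},\qquad I+A=2(I+K)^{-1}.$$

Suppose that the only entries of $K'$ above the diagonal are $t_1,t_2,t_3$, in positions $(i,j),(i,l),(j,l)$. Taking determinants gives

$$\frac{\det(I+TA)}{\det(I+A)}=\frac{(1-t_1K_{ij}-t_2K_{il}-t_3K_{jl})^2}{1+t_1^2+t_2^2+t_3^2}.$$

The same formula holds for two indices, with $t_2=t_3=0$.

If one $t$ equals $\pm1$ and the others vanish, $T$ is a quarter turn in a coordinate plane. If all three equal $\pm1$, it is a third of a turn about a diagonal of a coordinate cube. In both cases $T\in\mathcal C_{\rm SD}$, so the ratio is at most 1. Choosing the signs gives

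$$|K_{ij}|\le\sqrt2-1,\qquad |K_{ij}|+|K_{il}|+|K_{jl}|\le1 .$$

For $n=4$ each pair of indices lies in two of the four triples, so $\sum_{i<j}|K_{ij}|\le2$. This bound also holds for $n\le3$. The non-zero singular values of $K$ come in pairs, and therefore

$$\|K\|^2\le\sum_{i<j}K_{ij}^2\le2(\sqrt2-1)<1 .$$

The eigenvalues of $A$ thus have the form $(1-\mathrm i\kappa)/(1+\mathrm i\kappa)$ with $\kappa\in(-1,1)$, so $A$ is positive stable. Finally, $CG=AS$, and

$$S(AS)+(AS)^{\mathsf T}S=S(A+A^{\mathsf T})S$$

is positive definite. By Lyapunov's theorem, $-C$ stabilises $G$. ∎

## 3.2 Higher-dimensional systems

Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$.

**Theorem 3.2.** *For $n\ge6$, no matrix in $\mathcal C_{\rm SD}$ stabilises $G=\frac2n\mathbf 1\mathbf 1^{\mathsf T}-I$.*

*Proof.* The matrix $R=-G$ is the reflection in the hyperplane $\mathbf 1^\perp$. Suppose that $C\in\mathcal C_{\rm SD}$ stabilises $G$. Then $CR$ is orthogonal and positive stable, so

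$$x^{\mathsf T}CRx>0\quad\text{for all }x\ne0. \tag{3.1}$$

In particular $x^{\mathsf T}Cx$ is positive definite on $\mathbf 1^\perp$. Hence $C$ has at most one eigenvalue with non-positive real part. Also $\det(CR)=1$, so $\det C=-1$ and $-1$ is an eigenvalue of $C$.

This eigenvalue belongs to a signed cycle of $C$, say of length $\ell$. The eigenvalues of the cycle are equally spaced on the unit circle, so they include $-e^{2\pi\mathrm i/\ell}$. For $\ell\ge4$ this would be a second eigenvalue with non-positive real part. Thus $\ell\le3$.

There is a vector $v$ with entries $\pm1$ on the cycle and $0$ elsewhere such that $Cv=C^{\mathsf T}v=-v$. Then

$$v^{\mathsf T}CRv=-\ell+\frac2n(\mathbf 1^{\mathsf T}v)^2\le\ell\Big(\frac{2\ell}n-1\Big)\le0,$$

which contradicts (3.1). ∎

Here $M=\frac2n\mathbf 1\mathbf 1^{\mathsf T}$ has eigenvalues $2,0,\dots,0$, so there is only one unstable direction. This Jacobian occurs for the globally coupled map $x_i\mapsto\frac1n\sum_j\varphi(x_j)$, at a synchronous fixed point where $\varphi'=2$.

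No other orthogonal set of comparable size can repair the conjecture.

**Theorem 3.3.** *A universal set of orthogonal matrices has at least $2^{1+n(n-1)/4}$ members.*

*Proof.* Let $G$ be Haar distributed on $O(n)$. For a fixed orthogonal $C$, the matrix $A=-CG$ is also Haar distributed. To be positive stable it must lie in $SO(n)$, which has probability $\frac12$.

Given this, positive stability means that all the variables $x_i$ in (A6) are less than $\frac12$. Substitute $x_i=y_i/2$ in the integral of their density over $[0,\frac12]^m$, and use $(1-y_i/2)^{-1/2}\le(1-y_i)^{-1/2}$. The conditional probability is then at most

$$2^{-m(m-1)-m(1+\alpha)}=2^{-n(n-1)/4}.$$

So each $C$ stabilises a subset of $O(n)$ of measure at most $2^{-1-n(n-1)/4}$, and these subsets must cover $O(n)$. ∎

## 3.3 Summary

Conjecture 2.1 is decided in every dimension except five. To get below $2^{cn^2}$ matrices, we must give up orthogonality.

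# 4 Graded transformations

> If you cannot solve the proposed problem try to solve first some related problem.
> *G. Pólya*

We first stabilise a matrix whose leading minors are large. We then show that a few fixed changes of basis bring every matrix to that form.

## 4.1 A criterion for stabilisation

Let $\Lambda^jH$ be the matrix of $j\times j$ minors of $H$. Let $m_j(H)$ and $m_j^*(H)$ be the leading and trailing principal minors of order $j$, and put $\nu_j(H)=\sigma_1(H)\cdots\sigma_j(H)$. These three numbers equal 1 when $j=0$. For $s\in\{\pm1\}^n$ and $\varepsilon>0$ define

$$D_s=\operatorname{diag}(s_1,\,s_2\varepsilon,\,\dots,\,s_n\varepsilon^{n-1}).$$

Fisher and Fuller [8] showed that a matrix with non-zero leading minors can be stabilised by a diagonal matrix; see also [1]. Their diagonal matrix depends on $H$. We need a version in which one value of $\varepsilon$ serves matrices of arbitrarily large condition number.

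**Lemma 4.1.** *Let $H$ be non-singular and $0<\eta\le1$. Suppose that $|m_j(H)|\ge\eta\,\nu_j(H)$ for all $j$. If $\varepsilon\le\eta^2/10$ and $s_j=\operatorname{sgn}(m_j(H)/m_{j-1}(H))$, then the eigenvalues of $D_sH$ are real and positive.*

*Proof.* We have $\det(I+zD_sH)=\sum_je_jz^j$, where $e_j$ is the sum of the principal minors of $D_sH$ of order $j$. The leading minor contributes $\varepsilon^{j(j-1)/2}|m_j(H)|$.

Any other index set $i_1<\dots<i_j$ has excess $q=\sum_a(i_a-a)\ge1$. By (A1) it contributes at most $\varepsilon^{j(j-1)/2+q}\nu_j(H)$ in modulus. The non-zero numbers $i_a-a$ form a partition of $q$ which determines the set, so at most $2^{q-1}$ sets have excess $q$. Since

$$\sum_{q\ge1}2^{q-1}\varepsilon^q=\frac{\varepsilon}{1-2\varepsilon}\le\frac\eta8,$$

we obtain $e_j=\varepsilon^{j(j-1)/2}\nu_j(H)\,b_j$ with $7\eta/8\le b_j\le9/8$. Thus every $e_j$ is positive, and for $1\le j<n$,

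$$\frac{e_{j-1}e_{j+1}}{e_j^2}=\varepsilon\,\frac{\sigma_{j+1}(H)}{\sigma_j(H)}\,\frac{b_{j-1}b_{j+1}}{b_j^2}\le\frac1{10}\Big(\frac97\Big)^2<\frac14 .$$

By (A4) all roots $z$ are real and negative. The eigenvalues of $D_sH$ are the numbers $-1/z$. ∎

## 4.2 A universal set

The next lemma is a dimension count of a kind familiar from polynomial identity testing [9] and parameter identification [18].

**Lemma 4.2.** *Let $\mathcal X$ be a compact semi-algebraic set of dimension less than $N$. Let $F_1,\dots,F_l$ be polynomials in $(\xi,w)$, where $w\in\mathbb R^q$, such that $F_j(\xi,\cdot)\not\equiv0$ for every $j$ and every $\xi\in\mathcal X$. Then for almost every $(w_1,\dots,w_N)$ there is $c>0$ such that*

$$\max_i\min_j|F_j(\xi,w_i)|\ge c\quad\text{for all }\xi\in\mathcal X.$$

*Proof.* Put $F=F_1\cdots F_l$. Let $\mathcal Z$ be the set of $(\xi,w_1,\dots,w_N)$ with $\xi\in\mathcal X$ and $F(\xi,w_i)=0$ for all $i$. Its fibre over each $\xi$ is a product of $N$ proper algebraic subsets of $\mathbb R^q$. By (A5),

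$$\dim\mathcal Z\le\dim\mathcal X+N(q-1)<Nq.$$

The projection of $\mathcal Z$ to $\mathbb R^{Nq}$ is therefore a null set. Outside it, $\max_i\min_j|F_j(\xi,w_i)|$ is positive and continuous on the compact set $\mathcal X$. ∎

**Theorem 4.3.** *For almost every choice of $n^2$ pairs $(A_i,B_i)$ of $n\times n$ matrices, there is $c>0$ such that every non-singular $G$ satisfies, for some $i$,*

$$|m_j(B_iGA_i)|\ge c\,\nu_j(G),\qquad j=1,\dots,n. \tag{4.1}$$

*For all sufficiently small $\varepsilon$, the $n^22^n$ matrices*

$$C=-A_iD_sB_i,\qquad 1\le i\le n^2,\quad s\in\{\pm1\}^n, \tag{4.2}$$

*form a universal set.*

*Proof.* For non-singular $G$ put $\xi_j(G)=\Lambda^jG/\nu_j(G)$. Let $\mathcal X$ be the closure of the set of all lists $(\xi_1(G),\dots,\xi_n(G))$. This is a real form of the classical space of complete collineations.

The set $\mathcal X$ is semi-algebraic. It is compact, and $\|\xi_j\|=1$ on it, by (A1). Multiplying $G$ by a positive scalar does not change the list, so $\dim\mathcal X\le n^2-1$ by (A5).

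Let $F_j(\xi;A,B)$ be the top left entry of $(\Lambda^jB)\,\xi_j\,(\Lambda^jA)$. Suitable permutation matrices $A$ and $B$ move any entry of $\xi_j$ to this position, up to sign. Hence $F_j(\xi;\cdot)\not\equiv0$. Since

$$F_j(\xi(G);A,B)=m_j(BGA)/\nu_j(G),$$

Lemma 4.2 gives (4.1).

For almost every choice, the $A_i$ and $B_i$ are also non-singular. Let $\gamma\ge1$ bound all the products $\|A_i\|\|B_i\|$. Then $H=B_iGA_i$ has $\nu_j(H)\le\gamma^n\nu_j(G)$. So Lemma 4.1 applies with $\eta=\min(1,c\gamma^{-n})$, which does not depend on $G$. For the signs it supplies, $CG=-A_i(D_sH)A_i^{-1}$ has real negative eigenvalues. ∎

## 4.3 Summary

The set (4.2) does what Conjecture 2.1 asked of $\mathcal C_{\rm SD}$, and it is smaller for every $n\ge4$. For $n=6$ it has 2304 members, against 46080.

# 5 Systems with few unstable directions

> The purpose of computing is insight, not numbers.
> *R. W. Hamming*

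The central idea of [4] is that the cost should depend on the number of unstable directions. We prove this without seeds in §5.1 and with them in §5.2. In both cases we choose the bases so that most of the signs in Lemma 4.1 are forced to be $+1$. Lower bounds follow in §5.3.

## 5.1 Transformations without seeds

For $1\le k\le n$ and $\delta>0$ define

$$\mathcal G(n,k,\delta)=\{M-I:\ \det(M-I)\ne0,\ \ \sigma_{k+1}(M)\le\delta\}.$$

There is no restriction on the first $k$ singular values or on any of the singular vectors.

**Proposition 5.1.** *Let $1\le r\le n/2$ and $0<\theta\le1$. There are $\delta\in(0,1)$ and a set of at most $2nr\,4^r$ matrices which stabilises every non-singular $M-I$ with $\sigma_r(M)\ge\theta$ and $\sigma_{r+1}(M)\le\delta$.*

*Proof.* Put

$$J=\begin{pmatrix}0&0&I_r\\0&I_{n-2r}&0\\I_r&0&0\end{pmatrix}.$$

The set will consist of the matrices

$$C=W_iD_sJW_i^{-1},\qquad 1\le i\le2nr,\qquad s_j=+1\ \text{ for } r<j\le n-r. \tag{5.1}$$

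In Steps 1 and 2, $L$ is a matrix of rank $r$ for which $P=I-L$ is non-singular. We write $P^{-1}=I-\tilde L$, so that $\tilde L=-P^{-1}L$ also has rank $r$. The *corner* of a matrix means its lower left $r\times r$ block.

*Step 1: choice of the $W_i$.* We claim that for almost every $W_1,\dots,W_{2nr}$ there is $c\in(0,1]$ with the following property. For every $L$, some $W=W_i$ satisfies, for all $j\le r$,

$$|m_j(\text{corner of }W^{-1}LW)|\ge c\,\nu_j(L),\qquad |m_j^*(\text{corner of }W^{-1}\tilde LW)|\ge c\,\nu_j(\tilde L). \tag{5.2}$$

Let $\mathcal X$ be the closure of the set of lists $\big(\Lambda^jL/\nu_j(L),\,\Lambda^j\tilde L/\nu_j(\tilde L)\big)_{j\le r}$. It is compact and semi-algebraic, of dimension at most $r(2n-r)<2nr$. Each minor in (5.2), divided by its $\nu_j$, is an entry of $(\Lambda^jW^{-1})\,\zeta\,(\Lambda^jW)$, where $\zeta$ is the corresponding member of the list. Multiplying by $(\det W)^j$ makes it a polynomial. By Lemma 4.2 it is enough to show that, at each point of $\mathcal X$, each such entry is non-zero for some $W$.

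Taking limits of singular value decompositions gives $\zeta=(\Lambda^jX)\,\Xi\,(\Lambda^jY^{\mathsf T})$. Here $X$ and $Y$ are $n\times r$ with orthonormal columns, and $\Xi$ is diagonal with first entry 1.

Since $2r\le n$, a generic $n\times r$ matrix $U$ has $Y^{\mathsf T}U$ invertible and $[U,X]$ of rank $2r$. Normalise $U$ so that $Y^{\mathsf T}U=I_r$, and complete to an invertible matrix $W=[U,*,X]$. The last $r$ rows of $W^{-1}X$ and the first $r$ columns of $Y^{\mathsf T}W$ then both equal $I_r$. So the entries of $(\Lambda^jW^{-1})\,\zeta\,(\Lambda^jW)$ that correspond to minors of the corner form the matrix $\Xi$. Permuting the first $r$ and the last $r$ columns of $W$ moves its entry 1 to the required position, up to sign. This proves the claim.

*Step 2: the leading minors.* Suppose that $\sigma_r(L)\ge\theta/2$. Take $W$ as in (5.2) and put $H=JW^{-1}PW$. We show that

$$m_r(H)=\dots=m_{n-r}(H),\qquad |m_j(H)|\ge c_1\nu_j(P)\ \text{ for all } j, \tag{5.3}$$

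where $c_1=c(\theta/4)^r$.

First, $\beta=\sigma_r(\tilde L)$ is at least $\theta/3$. To see this, assume $\beta<1$. By (A3), $\|\tilde Lx\|\le\beta\|x\|$ on a subspace of dimension $n-r+1$. For $x$ in it, put $y=P^{-1}x=x-\tilde Lx$. Then $Ly=-\tilde Lx$ and $\|y\|\ge(1-\beta)\|x\|$. Thus $\theta/2\le\sigma_r(L)\le\beta/(1-\beta)$, which gives $\beta\ge\theta/3$.

Now $\sigma_i(P)\le1+\sigma_i(L)$ and $\sigma_i(P^{-1})\le1+\sigma_i(\tilde L)$. It follows that

$$\nu_j(P)\le(4/\theta)^r\nu_{\min(j,r)}(L),\qquad \nu_j(P^{-1})\le(4/\theta)^r\nu_{\min(j,r)}(\tilde L). \tag{5.4}$$

Write $H=J-L'$ with $L'=JW^{-1}LW$. There are three ranges of $j$.

*Case 1: $j\le r$.* The leading $r\times r$ block of $J$ is zero. That of $L'$, which we call $L'_{11}$, is the corner of $W^{-1}LW$. Hence $|m_j(H)|\ge c\,\nu_j(L)$, and (5.4) gives the bound.

*Case 2: $r<j\le n-r$.* The leading $j\times j$ block of $H$ has the form

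$$\begin{pmatrix}-L'_{11}&-L'_{12}\\-L'_{21}&I-L'_{22}\end{pmatrix}.$$

Since $L'$ has rank $r$ and $L'_{11}$ is invertible, $L'_{22}=L'_{21}(L'_{11})^{-1}L'_{12}$. The Schur complement of $-L'_{11}$ is therefore the identity. So $m_j(H)=m_r(H)$, and (5.4) again gives the bound.

*Case 3: $j=n-i$ with $0\le i<r$.* We have $H^{-1}=J-W^{-1}\tilde LWJ$. Its trailing $r\times r$ block is minus the corner of $W^{-1}\tilde LW$. By (A2), (5.2) and (5.4),

$$|m_j(H)|=|\det P|\,|m_i^*(H^{-1})|\ge c_1|\det P|\,\nu_i(P^{-1})=c_1\nu_j(P).$$

This proves (5.3).

*Step 3: perturbation.* Truncate the singular value decomposition to write $M=L_0+E$, where $L_0$ has rank $r$, $\sigma_r(L_0)\ge\theta$ and $\|E\|\le\delta<1$. Put $L=(I-E)^{-1}L_0$ and $P=I-L$. Then $I-M=(I-E)P$, the matrix $P$ is non-singular, and $\sigma_r(L)\ge\theta/2$.

Take $W$ and $H$ from Step 2, and put $\hat H=JW^{-1}(I-M)W$. With $\gamma=\max_i\|W_i\|\|W_i^{-1}\|$, (A1) gives

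$$|m_j(\hat H)-m_j(H)|\le\gamma^n\big((1+\delta)^n-1\big)\nu_j(P),\qquad \nu_j(\hat H)\le(2\gamma)^n\nu_j(P).$$

Choose $\delta$ so that $\gamma^n((1+\delta)^n-1)\le c_1/2$. Then $m_j(\hat H)$ has the sign of $m_j(H)$, and Lemma 4.1 applies to $\hat H$ with $\eta=\frac12c_1(2\gamma)^{-n}$. Neither $\delta$ nor $\eta$ depends on $M$.

By (5.3), the signs supplied by the lemma satisfy $s_j=+1$ for $r<j\le n-r$. The corresponding matrix (5.1) gives $C(M-I)=-W(D_s\hat H)W^{-1}$, which has negative eigenvalues. ∎

**Theorem 5.2.** *For $1\le k\le n$ there are $\delta>0$ and a set $\mathcal C_{n,k}$ of at most $3nk\,2^{\min(n,2k)}$ matrices which stabilises $\mathcal G(n,k,\delta)$.*

*Proof.* If $k>n/2$, use Theorem 4.3.

Otherwise put $\delta_0=\frac12$. For $r=1,\dots,k$ in turn, apply Proposition 5.1 with $\theta=\delta_{r-1}$, obtaining a number $\delta_r$ and a set $\mathcal C_r$. Put $\delta=\delta_k$ and $\mathcal C_{n,k}=\{I\}\cup\mathcal C_1\cup\dots\cup\mathcal C_k$. Its size is at most

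$$1+2nk\sum_{r=1}^k4^r\le3nk\,4^k.$$

Given $M-I\in\mathcal G(n,k,\delta)$, take the least $r\in\{0,\dots,k\}$ with $\sigma_{r+1}(M)\le\delta_r$. If $r=0$, then $\|M\|\le\frac12$ and $I$ stabilises $M-I$. If $r\ge1$, then $\sigma_r(M)>\delta_{r-1}$ and $\mathcal C_r$ stabilises it. ∎

Let $\Omega$ be a compact hyperbolic set of a diffeomorphism $f$. Thus there is a continuous invariant splitting $E^u\oplus E^s$ over $\Omega$, and both $\|Df^p|_{E^s}\|$ and $\|Df^{-p}|_{E^u}\|$ are at most $c_0\lambda^p$, with $\lambda<1$. Suppose that $\dim E^u=k\ge1$.

**Corollary 5.3.** *For all sufficiently large $p$, the set $\mathcal C_{n,k}$ stabilises every fixed point of $f^p$ in $\Omega$.*

*Proof.* Hyperbolicity makes $M-I$ non-singular, and (A3) gives $\sigma_{k+1}(M)\le c_0\lambda^p$. ∎

The set depends on neither $f$ nor $\Omega$. Short orbits are also covered, since $p$ may be taken to be a multiple of the period.

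## 5.2 Seeding with an unstable subspace

Suppose that a seed supplies a $k$-dimensional subspace $V$. For $\Gamma>1$, let $\mathcal G(V,\Gamma)$ be the class of non-singular $G=M-I$ for which $P=I-M$ satisfies

$$\|P^{-1}\|\le\Gamma,\qquad x^{\mathsf T}P^{-1}x\ge\|x\|^2/\Gamma\quad\text{for all }x\perp V. \tag{5.5}$$

These conditions hold when $V$ is a rough approximation to the unstable subspace. Indeed, let $\Pi$ be the projection onto $E^u$ along $E^s$, and let $\varrho=\max_\Omega\|\Pi\|$. As $p\to\infty$, the difference $P^{-1}-(I-\Pi)$ tends to zero uniformly over the fixed points of $f^p$ in $\Omega$. Suppose that every unit vector of $E^u$ lies within $1/(2\varrho)$ of $V$. Then $|x^{\mathsf T}\Pi x|\le\|x\|^2/2$ for $x\perp V$, so (5.5) holds with $\Gamma=\varrho+3$ for all large $p$. The accuracy required of $V$ does not increase with the period.

**Theorem 5.4.** *The class $\mathcal G(V,\Gamma)$ is stabilised by a set of at most $k^22^k$ matrices.*

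*Proof.* Use an orthonormal basis whose first $k$ vectors span $V$. Take the pairs $(A_i,B_i)$ of Theorem 4.3 in dimension $k$, and put

$$C=(A_i\oplus I)\,D_s\,(B_i\oplus I),\qquad 1\le i\le k^2,\qquad s_j=+1\ \text{ for }j>k. \tag{5.6}$$

Let $P_{11}$ be the leading $k\times k$ block of $P$, and let $Z$ be the trailing $(n-k)\times(n-k)$ block of $P^{-1}$. By (5.5), $\|Z^{-1}\|\le\Gamma$. The eigenvalues of each principal submatrix of $Z$ have real part at least $1/\Gamma$ and modulus at most $\Gamma$. So every principal minor of $Z$ lies in $[\Gamma^{-n},\Gamma^n]$.

Block elimination shows that $P_{11}$ is invertible and that

$$P^{-1}=\begin{pmatrix}I&X\\0&I\end{pmatrix}\begin{pmatrix}P_{11}^{-1}&0\\0&Z\end{pmatrix}\begin{pmatrix}I&0\\Y&I\end{pmatrix},$$

with $\|X\|,\|Y\|\le\Gamma^2$ and $\|P_{11}^{-1}\|\le\Gamma+\Gamma^3$. The singular values of $P_{11}$ are thus bounded below, and those of $Z^{-1}$ are bounded above. Inverting the factorisation gives

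$$\nu_j(P)\le c_2\,\nu_{\min(j,k)}(P_{11}),$$

where $c_2$ depends only on $n$ and $\Gamma$.

Choose $i$ so that (4.1) holds for $P_{11}$, and put $H=(B_i\oplus I)P(A_i\oplus I)$. For $j\le k$ we have $|m_j(H)|\ge c\,\nu_j(P_{11})$. The trailing block of $H^{-1}$ is $Z$, so for $j\ge k$, (A2) gives

$$\frac{m_j(H)}{m_k(H)}=\frac{m^*_{n-j}(Z)}{\det Z}\ge\Gamma^{-2n}.$$

Hence $|m_j(H)|\ge c\,c_2^{-1}\Gamma^{-2n}\nu_j(P)$ for all $j$. Since $\nu_j(H)$ is at most a fixed multiple of $\nu_j(P)$, Lemma 4.1 applies with $\eta$ independent of $G$. The signs it supplies have $s_j=+1$ for $j>k$. For these signs, $CG$ is similar to $-D_sH$. ∎

No assumption is made about the eigenvectors inside the unstable subspace, and the unstable eigenvalues may be complex or arbitrarily large.

## 5.3 Lower bounds

**Theorem 5.5.** *For every $\delta>0$, a set which stabilises $\mathcal G(n,k,\delta)$ has at least $2^{\min(n,2k)}$ members. In particular, a universal set has at least $2^n$. A set which stabilises $\mathcal G(V,\Gamma)$ has at least $2^k$.*

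*Proof.* Let $\mathcal C$ be a finite set of matrices. We may assume that they are non-singular. Let $a,b\ge0$ satisfy $a+b=k$ and $2a+b\le n$. For large $T$ put

$$P_T=\bigoplus_{i=1}^a\begin{pmatrix}1&x_i\\0&y_i\end{pmatrix}\ \oplus\ \operatorname{diag}(x_{a+1},\dots,x_k)\ \oplus\ I,\qquad x_i=\pm T^{k+2-i},\quad y_i=\pm T.$$

There are $2^{2a+b}$ choices of signs.

Fix a small matrix $E$ such that all minors of $C'=C(I-E)$ are non-zero, for every $C\in\mathcal C$. Such $E$ are dense. By (A2), all minors of $(C')^{-1}$ are then non-zero too. We show that, for large $T$, each $C$ stabilises $G=-(I-E)P_T$ for at most one choice of signs.

If $C$ stabilises $G$, then $C'P_T$ and its inverse are positive stable. For a real positive stable $Y$, the polynomial $\det(I+zY)$ is a product of linear and quadratic factors with positive coefficients. Hence, by (A1),

$$\operatorname{tr}\big(\Lambda^jC'\,\Lambda^jP_T\big)>0,\qquad \operatorname{tr}\big(\Lambda^jP_T^{-1}\,\Lambda^j(C')^{-1}\big)>0. \tag{5.7}$$

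The entries $x_i$ of $P_T$ lie in distinct rows and columns. Their degrees in $T$ are distinct and at least 2, while all other entries have degree at most 1. So for $j\le k$ the first trace has a single term of highest degree. This term is $x_1\cdots x_j$ times a non-zero signed minor of $C'$, and the minor does not depend on the choice of signs. For large $T$, (5.7) therefore determines the signs of $x_1,\dots,x_k$.

In $P_T^{-1}$, the only entries of positive degree are $-x_i/y_i$ for $i\le a$. They too have distinct degrees, rows and columns. The second inequality, for $j\le a$, determines their signs in the same way, and hence those of $y_1,\dots,y_a$.

Since $\mathcal C$ is finite, one value of $T$ serves for all its members. So stabilising all these matrices $G$ requires $|\mathcal C|\ge2^{2a+b}$.

Now $M=G+I=E+(I-E)(I-P_T)$, and $I-P_T$ has rank $k$. Thus $G\in\mathcal G(n,k,\delta)$ when $\|E\|\le\delta$. Taking $a=\min(k,n-k)$ gives $2a+b=\min(n,2k)$. The universal case is $k=n$.

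For the last assertion take $a=0$, in the basis used for Theorem 5.4. Then $\|P_T^{-1}\|\le1$, and $x^{\mathsf T}P_T^{-1}=x^{\mathsf T}$ for $x\perp V$. So $P=(I-E)P_T$ satisfies (5.5) when $E$ is small enough. ∎

## 5.4 Implementation

The constructions lead to the following scheme.

1. Draw the matrices $A_i,B_i$ or $W_i$ once, with independent Gaussian entries. They are admissible with probability one.
2. Choose $\varepsilon$ and form the set (4.2), the set $\mathcal C_{n,k}$ built from (5.1), or the set (5.6).
3. From each starting point, follow $\Sigma$ with each matrix. The semi-implicit step of Davidchack and Lai [7] can be used with $C^{-1}$ in place of $C^{\mathsf T}$:
$$x\mapsto x+\big[\beta\|g(x)\|C^{-1}-Dg(x)\big]^{-1}g(x),\qquad\beta>0.$$
4. Repeat with smaller $\varepsilon$. The guarantees hold for all $\varepsilon$ below a threshold that does not depend on the orbit within the class.

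## 5.5 Summary

For $k\le n/2$, the minimal number of transformations is $4^k$ without a seed and $2^k$ with one, up to polynomial factors. The seeded set is larger than that of [4, 5] by a factor $k^2$, but it is guaranteed to work. For $k\ge4$ it is smaller than the $2^kk!$ matrices of the subspace scheme.

# 6 Summary and outlook

> We can only see a short distance ahead, but we can see plenty there that needs to be done.
> *A. M. Turing*

## 6.1 Summary

The SD conjecture is false, and the smallest universal set of orthogonal matrices has $2^{\Theta(n^2)}$ members. Graded transformations bring this down to between $2^n$ and $n^22^n$. They also turn the principle proposed in [4], that the exponential cost is set by the unstable dimension, into a theorem which needs no seed.

## 6.2 Outlook

Our results concern local stability and the number of transformations. We prove nothing about basin sizes or running times, and we report no numerical experiments. The thresholds for $\varepsilon$ and $\delta$ come from compactness and have not been estimated; they may be very small. The matrix $D_s$ has condition number $\varepsilon^{1-n}$, so the flow $\Sigma$ may be very stiff. It would be useful to know the smallest universal set with a given bound on the condition number.

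Three further questions remain. The first is Conjecture 2.1 for $n=5$. The second is the polynomial gap between our upper and lower bounds. The third concerns flows: the theorems apply to Poincaré maps, but we have not treated the section-free scheme of [4].

# Appendix: Standard facts

Facts (A1)–(A3) are standard matrix analysis; see [10].

**(A1)** We have $\Lambda^j(XY)=\Lambda^jX\,\Lambda^jY$, $\|\Lambda^jH\|=\nu_j(H)$ and $\det(I+zH)=\sum_jz^j\operatorname{tr}\Lambda^jH$. Since $\Lambda^jH$ is a restriction of $H^{\otimes j}$, also $\|\Lambda^j(I-E)-I\|\le(1+\|E\|)^j-1$.

**(A2)** Each minor of $H^{-1}$ equals, up to sign, a minor of $H$ of complementary order divided by $\det H$. In particular $m_{n-j}(H)=\det H\cdot m_j^*(H^{-1})$. Also $\nu_{n-j}(H)=|\det H|\,\nu_j(H^{-1})$.

**(A3)** The number $\sigma_j(H)$ is the least norm of a restriction of $H$ to a subspace of dimension $n-j+1$. Hence $\sigma_j(X+Y)\le\sigma_j(X)+\|Y\|$ and $\sigma_j(XY)\le\|X\|\,\sigma_j(Y)$.

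**(A4)** (Kurtz [12].) If $e_0,\dots,e_n>0$ and $e_j^2>4e_{j-1}e_{j+1}$ for $1\le j<n$, then all roots of $\sum_je_jz^j$ are real, and hence negative.

**(A5)** (See [2].) Closures of semi-algebraic sets, and their images under semi-algebraic maps, are semi-algebraic and of no larger dimension. If a semi-algebraic map has fibres of dimension at most $d$, the dimension of its domain exceeds that of its image by at most $d$. A semi-algebraic subset of $\mathbb R^q$ of dimension less than $q$ is a null set.

**(A6)** (Weyl's integration formula; see [14].) Let $\vartheta_1,\dots,\vartheta_m\in[0,\pi]$, with $m=\lfloor n/2\rfloor$, be the rotation angles of a Haar distributed element of $SO(n)$. The variables $x_i=\sin^2(\vartheta_i/2)$ have joint density on $[0,1]^m$ proportional to

$$\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\alpha(1-x_i)^{-1/2},$$

where $\alpha=-\frac12$ for even $n$ and $\alpha=\frac12$ for odd $n$.
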